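\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Multifractal analysis of the laws of $\varphi(n)/n$ and $\sigma(n)/n$]{Multifractal analysis of the distribution functions of $\varphi(n)/n$ and $\sigma(n)/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ratios $\varphi(n)/n$ and $\sigma(n)/n$ have continuous and purely singular limit laws, found by Schoenberg and Davenport. We determine the multifractal spectrum of these laws. Inside the support the local dimension never exceeds $1$, and it takes each value $H\in[0,1]$ on a set of Hausdorff dimension $H$. We also relate it to the exponent $\tau(x)$ of approximation of $x$ by values of the ratio: it equals $1/\tau(x)$ as soon as one of these two numbers is less than $1/2$. In particular, both distribution functions satisfy a H\"older condition at every irrational point that is not a Liouville number. For the additive function $\sum_{p\mid n}(\log p)^{-c}$ we obtain the same segment of spectrum, translated by $1/c$.
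\end{abstract}

\maketitle

{\small\emph{Keywords:} Euler function, sum of divisors, Erd\H os--Wintner theorem, local dimension, H\"older exponent, Diophantine approximation, multifractal analysis.}

\section{Introduction}

Let $f$ be either of the additive functions
\begin{equation}\label{deff}
f(n)=\log\frac{n}{\varphi(n)},\qquad f(n)=\log\frac{\sigma(n)}{n}.
\end{equation}
Its distribution function is
\[
F(x)=\lim_{N\to\infty}\frac1N\,\#\{n\le N:\ f(n)\le x\},
\]
and we write $\mu=dF$. The support of $\mu$ is $[0,\infty)$. The logarithm in \eqref{deff} is only a convenience: the exponents and dimensions below are unchanged if one returns to $\varphi(n)/n$ or $\sigma(n)/n$.

The existence and continuity of $F$, due to Schoenberg \cite{Sch} and Davenport \cite{Dav}, are among the first results of probabilistic number theory. Erd\H os \cite{E39} proved that $F$ is purely singular, and later asked whether it can have a finite positive derivative anywhere (see \cite{Bloom}). Its uniform modulus of continuity has order $1/\log(1/r)$, by work of Tjan \cite{Tjan} and Erd\H os \cite{E74}; see also \cite{DR}. For $\varphi$, Toulmonde related the increments near a given point to those near the endpoint of the support, where Tenenbaum and Toulmonde found an expansion in powers of $1/\log(1/r)$; see \cite{TT} and the references there. Recently Sehrawat \cite{Seh} showed that analogous laws over shifted primes have Hausdorff dimension zero.

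These results do not say which power laws the increments of $F$ obey, where they obey them, or how large the corresponding sets are. To our knowledge these questions have remained open. We address them with the following exponent.

\begin{df}
The (lower) local dimension of $\mu$ at $x>0$ is
\[
h(x)=\liminf_{r\to0}\frac{\log\mu([x-r,x+r])}{\log r}.
\]
\end{df}

When $h(x)<1$, it is also the H\"older exponent of $F$ at $x$; see Section~\ref{secholder}. The measure $\mu$ has no atoms, but at small scales it carries a mass close to $1/n$ just to the right of $f(n)$. We therefore compare $h$ with a Diophantine exponent.

\begin{df}
Let $x>0$. If $x\in f(\N)$, we set $\tau(x)=\infty$. Otherwise
\[
\tau(x)=\limsup_{n\to\infty}\frac{-\log|x-f(n)|}{\log n}.
\]
\end{df}

Approximation of this kind was studied by Wolke \cite{Wol}; see also \cite{AFZ,Har}. We use the conventions $1/\infty=0$ and $1/0=\infty$.

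\begin{thm}\label{thmpoint}
For every $x>0$,
\[
\min\Big(\frac12,\frac1{\tau(x)}\Big)\le h(x)\le\min\Big(1,\frac1{\tau(x)}\Big).
\]
In particular, $h(x)=1/\tau(x)$ whenever $\tau(x)\ge2$ or $h(x)<1/2$.
\end{thm}

{\bf Remarks.}
\begin{itemize}
\item The ratios $\varphi(n)/n$ and $\sigma(n)/n$ are fractions with denominator $n$. If $e^x$ is irrational, with irrationality exponent $w$, then $\tau(x)\le w$, and so $h(x)\ge1/w$.
\item By Roth's theorem, $h(x)\ge1/2$ if $e^x$ is an algebraic irrational. If $e^x$ is rational, then $h(x)=0$ when $x\in f(\N)$, and $h(x)\ge 1/2$ otherwise.
\end{itemize}

Let $\dim$ denote Hausdorff dimension. The multifractal spectrum of $\mu$ is the function $H\mapsto\dim\{x:h(x)=H\}$. Our second result determines it completely, and shows that it is the same in every interval.

\begin{thm}\label{thmspec}
Let $U\subset(0,\infty)$ be a nonempty open interval. The set of values of $h$ on $U$ is $[0,1]$, and for every $H\in[0,1]$,
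\[
\dim\{x\in U:\ h(x)=H\}=\dim\{x\in U:\ h(x)=1/\tau(x)=H\}=H.
\]
\end{thm}

An analogue of Jarn\'{\i}k's theorem follows.

\begin{cor}\label{corjar}
For every $t\in[1,\infty]$, we have $\dim\{x\in U:\tau(x)=t\}=1/t$.
\end{cor}

Linear spectra produced by a dense set of jumps are familiar from Jaffard's work on L\'evy processes \cite{JLevy}. Here the weights $1/n$ are not summable, and many small masses could add up to a large one in a short interval. The main point of Theorem~\ref{thmpoint} is that this never produces an exponent below $1/2$.

We prove Theorem~\ref{thmpoint} in Section~\ref{secpoint}, and Theorem~\ref{thmspec} and its corollary in Section~\ref{secspec}. Section~\ref{secadd} deals with H\"older exponents, first for \eqref{deff} and then for $\sum_{p\mid n}(\log p)^{-c}$. Section~\ref{secconc} states what remains undecided.

\section{Pointwise estimates for the local dimension}\label{secpoint}

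The letter $p$ denotes a prime, and $P^+(n)$ is the largest prime factor of $n$. Let $(v_p)$ be independent random variables with $\PP(v_p=k)=(1-1/p)p^{-k}$ for $k\ge0$. By the Erd\H os--Wintner theorem \cite{EW}, $\mu$ is the law of $X=\sum_pf(p^{v_p})$. For $y\ge2$ put
\[
N_y=\prod_{p\le y}p^{v_p},\qquad T_y=\sum_{p>y}f(p^{v_p}),\qquad V(y)=\prod_{p\le y}\Big(1-\frac1p\Big)\asymp\frac1{\log y}.
\]
Then $X=f(N_y)+T_y$, the two terms are independent, and
\begin{equation}\label{atom}
\PP(N_y=n)=\frac{V(y)}n\qquad\text{if }P^+(n)\le y.
\end{equation}
We denote the law of $f(N_y)$ by $\mu_y$.

In both cases of \eqref{deff}, $0<f(p^k)\le2/p$ for $k\ge1$. Moreover $f(p)=g(p)$, where $g(t)$ is $-\log(1-1/t)$ or $\log(1+1/t)$, and
\begin{equation}\label{gbounds}
\frac1{2t}\le g(t)\le\frac2t,\qquad \frac1{2t^2}\le-g'(t)\le\frac2{t^2}\qquad(t\ge2).
\end{equation}
We have $\EE T_y\le\sum_{p>y}2/p^2=o(1/y)$ and
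\[
\EE e^{yT_y}\le\prod_{p>y}\Big(1+\frac{e^{2y/p}-1}p\Big)\le\exp\Big(8y\sum_{p>y}\frac1{p^2}\Big)\ll1.
\]
Hence, for large $y$ and all $u>0$,
\begin{equation}\label{tail}
\PP(T_y\le1/y)\ge\frac12,\qquad \PP(T_y>u/y)\ll e^{-u}.
\end{equation}

We need two facts about primes in short intervals. The first is the Brun--Titchmarsh inequality $\pi(t+u)-\pi(t)\le2u/\log u$, valid for $t>0$ and $u>1$ \cite{MV}. The second is Ingham's theorem \cite{Ing}, which gives $\pi(t+u)-\pi(t)\gg u/\log t$ for $t$ large and $t^{13/20}\le u\le t$. Together with \eqref{gbounds}, it has the following consequence. If $P$ is large and $I\subset[1/P,3/P]$ is an interval with $|I|\ge P^{-4/3}$, then the primes with $f(p)\in I$ lie in $[P/6,2P]$, and
\begin{equation}\label{short}
\sum_{f(p)\in I}\frac1p\gg\frac{|I|\,P}{\log P}.
\end{equation}

\subsection{Global and pointwise irregularity}

We begin with a lower bound that holds at every point.

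\begin{prp}\label{proplow}
There is an absolute constant $C$ such that every $x>0$ has a neighbourhood in which all sufficiently short intervals $I$ satisfy
\[
\mu(I)\gg_x|I|\,\big(\log(1/|I|)\big)^{-C}.
\]
\end{prp}

\begin{proof}
We first approximate $x$ by the usual greedy procedure (compare \cite{Wol}). Put $d_0=x$ and $p_0=1$. Let $p_{i+1}$ be the least prime greater than $p_i$ with $f(p_{i+1})<d_i$, and let $d_{i+1}=d_i-f(p_{i+1})$. Since $\sum_pf(p)$ diverges, there are infinitely many $i$ for which the prime $p'$ preceding $p_{i+1}$ exceeds $p_i$. For these $i$ we have $d_i\le f(p')$, so that
\[
0<d_{i+1}\le f(p')-f(p_{i+1})=o(1/p_{i+1}).
\]
We can therefore fix $m$ such that $d=x-f(m)$ is positive and $dP^+(m)$ is as small as we wish.

Put $y_0=4/d$ and $y_{j+1}=y_j^{11/10}$. Let $K_0=[x-d/2,x+d/2]$, and obtain $K_{j+1}$ from $K_j$ by moving its left endpoint to the right by $1/(4y_j)$. All the $K_j$ contain $K=[x-d/4,x+d/4]$. We claim that
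\begin{equation}\label{indlow}
\mu_{y_j}(I)\ge b_j|I|\qquad\text{for all intervals }I\subset K_j\text{ with }|I|\ge1/y_{j+1},
\end{equation}
where $b_j=b_0\eta^j$, with $b_0>0$ and an absolute constant $\eta\in(0,1)$.

For $j=0$, apply \eqref{short} to $I-f(m)$ with $P=2/d$. It gives a prime $p\in(P^+(m),y_0]$ with $f(mp)\in I$. By \eqref{atom} we may take $b_0=V(y_0)/(my_0)$.

Assume \eqref{indlow} for $j$, and let $I=(w,w+\ell)\subset K_{j+1}$ with $\ell=1/y_{j+2}$. Let $P$ run over the powers of $2$ in $[8y_j,y_{j+1}/2]$. The intervals $U_P=(w-2/P,w-1/P)$ are disjoint, and \eqref{indlow} applies to each of them. If $u\in U_P$, then $I-u\subset[1/P,3/P]$, and $\ell=y_j^{-121/100}\ge P^{-4/3}$. Thus \eqref{short} applies to $I-u$, and the primes concerned lie in $(y_j,y_{j+1}]$. Keeping only the event that $N_{y_{j+1}}/N_{y_j}$ is prime, we obtain
\[
\mu_{y_{j+1}}(I)\ge\frac{V(y_{j+1})}{V(y_j)}\sum_P\int_{U_P}\ \sum_{f(p)\in I-u}\frac1p\ d\mu_{y_j}(u)
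\gg\sum_P\frac{b_j}{P}\cdot\frac{\ell P}{\log P}\gg b_j\ell,
\]
because there are $\gg\log y_j$ values of $P$. A longer interval $I$ contains at least $|I|/(2\ell)$ disjoint open intervals of length $\ell$. This proves \eqref{indlow} for $j+1$.

Finally let $I\subset K$ be short, and choose $j$ with $1/y_j\le|I|/2<1/y_{j-1}$. Applying \eqref{indlow} to the left half of $I$ and using \eqref{tail}, we get $\mu(I)\ge b_j|I|/4$. Since $j\ll\log\log(1/|I|)$, the proposition follows.
\end{proof}

Proposition~\ref{proplow} shows that $h(x)\le1$ for all $x>0$. Next, \eqref{atom} and \eqref{tail} with $y=1/r$ give, for small $r$,
\begin{equation}\label{heavy}
\mu([f(n),f(n)+r])\gg\frac1{n\log(1/r)}\qquad(n\le1/r).
\end{equation}
Thus $h(x)=0$ if $x\in f(\N)$. Suppose that $x\notin f(\N)$ and $1<t<\tau(x)$. For infinitely many $n$ we have $|x-f(n)|\le r$ with $r=n^{-t}$, and \eqref{heavy} gives
\[
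\mu([x-2r,x+2r])\gg r^{1/t}/\log(1/r).
\]
Hence $h(x)\le1/t$. This proves the upper bound in Theorem~\ref{thmpoint}.

\subsection{Pointwise regularity}

The lower bound for $h$ rests on the separation of fractions, in the following form.

\begin{lem}\label{lemcount}
Let $R,\eps>0$. For every interval $I\subset(-\infty,R]$ and every $N\ge1$,
\[
\#\{n\le N:\ f(n)\in I\}\ll_{R,\eps}N^\eps\,(1+N^2|I|).
\]
\end{lem}

\begin{proof}
Distinct fractions with denominators at most $N$ differ by at least $N^{-2}$. Hence distinct values $f(n)\le R$ with $n\le N$ differ by at least $e^{-R}N^{-2}$. It remains to see that each value is taken $O_\eps(N^\eps)$ times.

For $\sigma$ this is Wirsing's theorem \cite{Wir}: uniformly in $\xi$, the equation $\sigma(n)/n=\xi$ has at most $N^{O(1/\log\log N)}$ solutions $n\le N$, for $N\ge3$.

For $\varphi$, the largest prime factor of the reduced denominator of $\varphi(n)/n$ is $P^+(n)$. By induction, $\varphi(n)/n$ determines the set $\mathcal S$ of prime factors of $n$. The number of $n\le N$ with a given $\mathcal S$ is at most $N^\eps\prod_{p\in\mathcal S}(p^\eps-1)^{-1}\ll_\eps N^\eps$.
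\end{proof}

The lemma is efficient only for $N$ near $|I|^{-1/2}$, so we apply it to a divisor $a$ of $n$. Splitting off a divisor and appealing to Wirsing's bound is a known device for the equation $\sigma(n)=kn+l$; see \cite{PPT}. An integer need not have a divisor of the ideal size. We form $a$ from the largest prime factors of $n$, with a stopping rule like that of Rosser's sieve. If the last prime used has size $P$, we lose a factor $P^{1/2}$. In return, $f(n/a)$ must lie within about $1/P$ of $x$, and this pays for the loss. A saving from the position of a cofactor is also used by Koukoulopoulos \cite{Kou} in his study of uniform concentration.

Fix $x>0$ with $\tau(x)<\infty$, and fix $0<\beta<\min(1/2,1/\tau(x))$. Write $M(r)=\mu([x-r,x+r])$. In the rest of this section, implied constants and the terms $o(1)$, taken as $r\to0$, may depend on $x$ and $\beta$. By the definition of $\tau$, we have $|x-f(n)|\gg n^{-1/\beta}$ for all $n$. Therefore
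\begin{equation}\label{dioph}
|x-f(n)|\le\delta\quad\Longrightarrow\quad n\gg\delta^{-\beta}.
\end{equation}

\begin{lem}\label{lemrec}
Let $r$ be small, $L=\log(1/r)$ and $z=r^{-3/4}$. With $P$ running over powers of $2$,
\begin{equation}\label{rec}
M(r)\ll\frac1L\sum_{z/2<P<1/r}Pr\,M\Big(\frac3P\Big)
+r^{-o(1)}\Big(r^\beta+\max_{1\le P\le z}(Pr)^{1/2}M\Big(\frac{4L}P\Big)\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $B=[x-r,x+r]$, so that $M(r)=\PP(X\in B)$. We discard three events: that $v_p\ge2$ for some $p>z$, that $v_p>3L$ for some $p$, and that $T_{1/r}>rL$. By \eqref{tail}, their total probability is $O(r^{3/4})$, which is acceptable.

\emph{A large prime factor.} For every prime $p$,
\[
\PP(X\in B,\ v_p=1)=\frac1p\,\PP(X\in B-f(p),\ v_p=0)\le\frac{\mu(B-f(p))}p.
\]
Let $z/2<P<1/r$. The intervals $B-f(p)$ with $P<p\le2P$ lie in $[x-3/P,x+3/P]$. By \eqref{gbounds}, those containing a given point correspond to primes in an interval of length $16P^2r$, and this length exceeds $r^{-1/2}$. By the Brun--Titchmarsh inequality, each point is covered $O(P^2r/L)$ times. Consequently
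\[
\sum_{P<p\le2P}\PP(X\in B,\ v_p=1)\ll\frac{Pr}L\,M\Big(\frac3P\Big).
\]
This gives the first term of \eqref{rec}.

In the remaining event, $v_p=0$ for $z<p\le1/r$. Put $\delta=2rL$. Then $n=N_z$ satisfies $|f(n)-x|\le\delta$. It is therefore enough to bound $V(z)\sum1/n$ over the integers
\[
n=p_1^{k_1}\cdots p_s^{k_s},\qquad z\ge p_1>\dots>p_s,\qquad 1\le k_i\le3L,\qquad|f(n)-x|\le\delta .
\]
Write $a_0=1$ and $a_j=p_1^{k_1}\cdots p_j^{k_j}$.

\emph{Small integers.} Suppose that $a_j^2p_j<1/\delta$ for all $1\le j\le s$. Then $n\le\delta^{-1/2}$. By Lemma~\ref{lemcount} there are at most $r^{-o(1)}$ such integers, and by \eqref{dioph} their contribution is at most $r^{\beta-o(1)}$.

\emph{The other integers.} Let $j$ be the least index with $a_j^2p_j\ge1/\delta$. Write
\[
p=p_j,\qquad k=k_j,\qquad a'=a_{j-1},\qquad a=a'p^k,\qquad n=ab.
\]
Then
\begin{equation}\label{stop}
a'^2p<1/\delta\le a^2p.
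\end{equation}
The first inequality follows from the minimality of $j$ if $j\ge2$, and from $p\le z$ if $j=1$. We fix the power of two $P\in[1,z]$ such that $P<p\le2P$. There are $O(L)$ choices.

We first sum over $a$, with $b$ fixed. Since $a$ and $b$ are coprime, $f(a)$ lies in a fixed interval of length $2\delta$. By \eqref{stop}, $a\ge(2P\delta)^{-1/2}$. According to Lemma~\ref{lemcount}, a dyadic range $N\le a<2N$ with
\[
(2P\delta)^{-1/2}\le N\le(P/\delta)^{1/2}
\]
contributes to $\sum1/a$ at most
\[
r^{-o(1)}\Big(\frac1N+N\delta\Big)\le r^{-o(1)}(P\delta)^{1/2}.
\]
There are $O(L)$ such ranges. For $a>(P/\delta)^{1/2}$, we choose $(p,k)$ first, in at most $3LP$ ways. Then $f(a')$ lies in a fixed interval of length $2\delta$, and $a'\le\delta^{-1/2}$ by \eqref{stop}. Lemma~\ref{lemcount} leaves at most $r^{-o(1)}$ choices for $a'$. These $a$ thus contribute at most $r^{-o(1)}P(\delta/P)^{1/2}$. In total, uniformly in $b$ and $P$,
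\begin{equation}\label{suma}
\sum_a\frac1a\le r^{-o(1)}(Pr)^{1/2}.
\end{equation}

We now sum over $b$. Since $2^{j-1}\le a'\le\delta^{-1/2}$, we have $j\le L$. All prime factors of $a$ exceed $P$, so $f(a)\le2L/P$, and hence $|f(b)-x|\le3L/P$. By \eqref{atom}, \eqref{tail} and the independence of $N_z$ and $T_z$,
\begin{equation}\label{sumb}
V(z)\sum_b\frac1b\le\PP\Big(|f(N_z)-x|\le\frac{3L}P\Big)\le2M\Big(\frac{4L}P\Big).
\end{equation}
The product of \eqref{suma} and \eqref{sumb} gives the last term of \eqref{rec}.
\end{proof}

\begin{prp}\label{propreg}
If $0<\alpha<\beta$, then $M(r)\ll_\alpha r^\alpha$ for all $r>0$.
\end{prp}

\begin{proof}
Let $A\ge1$, let $r$ be small, and suppose that $M(\rho)\le A\rho^\alpha$ for all $\rho\ge2r$. Every radius on the right of \eqref{rec} is at least $2r$. The first term there is
\[
\ll\frac AL\sum_{P<1/r}P^{1-\alpha}r\ll\frac{Ar^\alpha}L .
\]
For $P\le z$ we have $Pr\le r^{1/4}$, so that
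\[
(Pr)^{1/2}M(4L/P)\le A(4L)^\alpha r^\alpha(Pr)^{1/2-\alpha}\le A(4L)^\alpha r^{\alpha+(1/2-\alpha)/4}.
\]
Since $\alpha<\beta<1/2$, Lemma~\ref{lemrec} gives $M(r)\le Ar^\alpha$ as soon as $r<r_0$, where $r_0\in(0,1)$ does not depend on $A$. Take $A=r_0^{-\alpha}$. The bound $M(r)\le Ar^\alpha$ is trivial for $r\ge r_0$. By induction on $i$, it holds for all $r\ge2^{-i}r_0$.
\end{proof}

Letting $\alpha$ and $\beta$ increase to $\min(1/2,1/\tau(x))$ completes the proof of Theorem~\ref{thmpoint}.

\section{Determination of the spectrum}\label{secspec}

The upper bound holds for every probability measure. If $h(x)<\alpha$, then for infinitely many $k$ the point $x$ lies within $2^{-k}$ of a dyadic interval of length $2^{-k}$ and mass at least $2^{-k\alpha}$. There are at most $2^{k\alpha}$ such intervals. Therefore
\begin{equation}\label{dimup}
\dim\{x:h(x)<\alpha\}\le\alpha.
\end{equation}
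For the lower bound we use random sums of values of $f$ at primes.

\begin{lem}\label{lemcantor}
Let $(\ell_j)_{j\ge1}$ be positive, with $\ell_{j+1}\le\ell_j/2$. Let $(Y_j)$ be independent random variables such that $Y_j$ takes finitely many values in $[0,\ell_j]$, any two of which differ by more than $2\ell_{j+1}$. Put $w_j=\prod_{i<j}\max_u\PP(Y_i=u)$. If $I$ is an interval with $\ell_{j+1}\le|I|\le\ell_j$, then
\[
\PP\Big(\sum_iY_i\in I\Big)\le2w_j\sup_{|I'|=3|I|}\PP(Y_j\in I'),
\]
the supremum being over intervals.
\end{lem}

\begin{proof}
Let $S=Y_1+\dots+Y_{j-1}$. The full sum lies in $[S,S+2\ell_j]$. By induction on $j$, distinct values of $(Y_1,\dots,Y_{j-1})$ give disjoint intervals of this form. At most two of them meet $I$, and each has probability at most $w_j$. Once $S$ is fixed, $Y_j$ must belong to $I-S-[0,2\ell_{j+1}]$, an interval of length at most $3|I|$.
\end{proof}

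\begin{proof}[Proof of Theorem~\ref{thmspec}]
We know that $0\le h\le1$, and \eqref{dimup} bounds both dimensions by $H$. For $H=0$ it is enough to note that $U$ meets $f(\N)$.

Let $0<H\le1$. Fix $m$ with $f(m)\in U$, take $P_1>m$ large, and put
\[
P_{j+1}=100P_j^{1+1/H},\qquad \ell_j=2/P_j.
\]
Summing the relations $\log P_{i+1}-\log P_i=H^{-1}\log P_i+\log100$, we get
\begin{equation}\label{prodP}
P_1\cdots P_{j-1}=P_j^{H+o(1)}.
\end{equation}
Choose independent primes $p_j$, uniformly in $(P_j,2P_j]$. Let $\lambda$ be the law of
\[
x=f(m)+\sum_{j\ge1}f(p_j).
\]
If $P_1$ is large, $\lambda$ is carried by $U$. By \eqref{prodP}, the integers $n_j=mp_1\cdots p_j$ satisfy
\[
n_j=P_{j+1}^{H+o(1)},\qquad 0<x-f(n_j)\le4/P_{j+1}.
\]
Hence $\tau(x)\ge1/H$, and Theorem~\ref{thmpoint} gives
\begin{equation}\label{hle}
h(x)\le1/\tau(x)\le H\qquad\lambda\text{-almost everywhere}.
\end{equation}

By \eqref{gbounds}, distinct values of $Y_j=f(p_j)$ differ by at least $1/(8P_j^2)>2\ell_{j+1}$. Thus Lemma~\ref{lemcantor} applies, and $w_j=P_j^{-H+o(1)}$ by \eqref{prodP} and the prime number theorem. If $I$ has length $r\in[\ell_{j+1},\ell_j]$, then
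\[
\lambda(I)\ll w_{j+1}(1+P_j^2r)\le P_{j+1}^{-H+o(1)}+rP_j^{1-H+o(1)}\le r^{H-o(1)}.
\]
It follows that $\lambda$ vanishes on every set of dimension less than $H$. By \eqref{dimup}, applied to a sequence of exponents increasing to $H$, we have $h(x)\ge H$ for $\lambda$-almost every $x$. Together with \eqref{hle}, this shows that the set $\{x\in U:h(x)=1/\tau(x)=H\}$ has full $\lambda$-measure. Its dimension is therefore at least $H$.
\end{proof}

The lower bound in Corollary~\ref{corjar} is contained in Theorem~\ref{thmspec}. The upper bound follows from $h\le1/\tau$ and \eqref{dimup}.

\section{Further results on pointwise regularity}\label{secadd}

\subsection{The H\"older exponent of $F$}\label{secholder}

Recall that $F\in C^\alpha(x)$, for $\alpha>0$, if $F(u)=Q(u-x)+O(|u-x|^\alpha)$ near $x$, where $Q$ is a polynomial of degree less than $\alpha$. The H\"older exponent $h_F(x)$ is the supremum of these $\alpha$, and is $0$ if there are none.

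\begin{cor}\label{corholder}
For the functions \eqref{deff}, we have $\min(h_F,1)=h$, and $h_F=1$ almost everywhere on $(0,\infty)$. For every $H\in[0,1]$ and every nonempty open interval $U\subset(0,\infty)$,
\[
\dim\{x\in U:h_F(x)=H\}=H.
\]
If $x>0$ and $h_F(x)>1$, then $F$ has a finite positive derivative at $x$.
\end{cor}

\begin{proof}
For $\alpha\le1$, the condition $F\in C^\alpha(x)$ means that $\mu([x-r,x+r])\ll r^\alpha$. Since $h\le 1$, this gives the first assertion. If $h_F(x)>1$, then $F'(x)$ exists and is finite, and Proposition~\ref{proplow} excludes $F'(x)=0$. Since $F$ is singular \cite{E39}, it follows that $h_F\le1$ almost everywhere. By \eqref{dimup}, $h=1$ almost everywhere. This settles $H=1$, and Theorem~\ref{thmspec} settles $H<1$.
\end{proof}

\subsection{The functions of Erd\H os and K\'atai}

In this subsection $c>0$ is fixed, $\kappa=1/c$, and
\begin{equation}\label{defEK}
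f(n)=\sum_{p\mid n}(\log p)^{-c}.
\end{equation}
We keep the notation $F$, $\mu$, $\mu_y$, $T_y$; formula \eqref{atom} remains valid. For $c>1$, Erd\H os and K\'atai \cite{EK} conjectured that the uniform modulus of continuity of $F$ has order $r^\kappa$. This was proved for large $c$ by La Bret\`eche and Tenenbaum \cite{BT}, and for all $c>1$ by Koukoulopoulos \cite{Kou}. The next result concerns pointwise regularity, and holds for all $c>0$.

\begin{thm}\label{thmEK}
For the function \eqref{defEK}, we have $h_F\ge\kappa$ everywhere. For every nonempty open interval $U\subset(0,\infty)$ and every $H\in[\kappa,\kappa+1]$, the set $\{x\in U:h_F(x)=H\}$ is nonempty and has dimension $H-\kappa$.
\end{thm}

The shift by $\kappa$ arises because the large primes act as a fractional integration of order $\kappa$. We use the Fourier transform $\widehat\mu(t)=\int e^{-itu}d\mu(u)$ and principal powers, and $\gamma$ is Euler's constant. Constants may depend on $c$.

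\begin{lem}\label{lemfourier}
Let $J$ be a large integer, $y=\exp(J^3)$ and $A=e^{-\gamma\kappa}J^3$. There is a constant $C$ such that, for $1\le|t|\le2^{J+1}$,
\[
\widehat\mu(t)=A\,(it)^{-\kappa}\,\widehat{\mu_y}(t)+O\big(J^C|t|^{-\kappa-1}\big).
\]
\end{lem}

\begin{proof}
We have $\widehat\mu=\widehat{\mu_y}\,\chi$, where $\chi(t)=\prod_{p>y}\big(1+(e^{-itf(p)}-1)/p\big)$. Put $\ell=(\log y)^{-c}=J^{-3c}$. The prime number theorem gives
\[
\sum_{p\le v}\frac1p=\log\log v+\text{const}+O\big(e^{-c_0\sqrt{\log v}}\big)
\]
for some $c_0>0$. By partial summation and the substitution $u=(\log v)^{-c}$,
\[
\chi(t)=\exp\Big(\kappa\int_0^\ell\frac{e^{-itu}-1}u\,du+O\big(|t|e^{-c_0J^{3/2}}\big)\Big).
\]
The error term is $O(1/|t|)$ in our range. For $\ell|t|\ge1$, the integral equals $-\gamma-\log(i\ell t)+O(1/(\ell|t|))$. Hence
\[
\chi(t)=e^{-\gamma\kappa}(i\ell t)^{-\kappa}+O\big((\ell|t|)^{-\kappa-1}\big).
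\]
This estimate is trivial for $\ell|t|<1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEK}]
Let $\theta$ be a Schwartz function with $\widehat\theta=1$ on $[-1,1]$ and $\widehat\theta=0$ outside $[-2,2]$. Define Schwartz functions $\psi$ and $\psi^\pm$ by
\[
\widehat\psi(t)=\widehat\theta(t)-\widehat\theta(2t),\qquad\widehat{\psi^\pm}(t)=(it)^{\pm(\kappa+1)}\widehat\psi(t).
\]
For any function $\phi$ write $\phi_j(u)=2^j\phi(2^ju)$, so that $\theta_J=\theta+\sum_{j=1}^J\psi_j$. Away from the origin, $\widehat F(t)=\widehat\mu(t)/(it)$. By Lemma~\ref{lemfourier} and Fourier inversion, for $1\le j\le J$ and uniformly on $\R$,
\begin{align}
\psi_j*F&=2^{-j(\kappa+1)}\big(A\,\psi_j^-*\mu_y+O(J^C)\big),\label{direct}\\
\psi_j^+*F&=2^{-j(\kappa+1)}\big(A\,\psi_j*\mu_y+O(J^C)\big).\label{inverse}
\end{align}
The value of $C$ may increase below.

\emph{Regularity.} We use \eqref{direct} with $J=j$. Since $\mu_y$ is a probability measure, the sum of $\sup_I|\psi_j^-*\mu_y|$ over all dyadic intervals $I$ of length $2^{-j}$ is $O(2^j)$. It follows that $\|\psi_j*F\|_\infty\ll j^C2^{-j\kappa}$. Thus $F$ belongs to $C^\alpha(\R)$ for every $0<\alpha<\kappa$, and $h_F\ge\kappa$. It also follows that, for each bounded interval $K$,
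\[
\sum_{I\subset K,\ |I|=2^{-j}}\ \sup_I|\psi_j*F|\ll_Kj^C2^{-j\kappa},
\]
the sum being over dyadic intervals. For a dyadic interval $I$ of length $2^{-k}$, let $3I$ be its concentric triple and put $d_I=\sup_{j\ge k}\sup_{3I}|\psi_j*F|$. Summing the last estimate over $j\ge k$ gives
\[
\sum_{I\subset K,\ |I|=2^{-k}}d_I\ll_Kk^C2^{-k\kappa}.
\]
Let $\alpha>\kappa$. At most $O_K(k^C2^{k(\alpha-\kappa)})$ of these intervals satisfy $d_I>2^{-k\alpha}$. The points lying in infinitely many such intervals form a set of dimension at most $\alpha-\kappa$. At any other point $x$,
\[
|\psi_j*F(u)|\ll_x(2^{-j}+|u-x|)^\alpha\qquad(j\ge1,\ u\in\R).
\]
By Jaffard's two-microlocal criterion \cite{J91}, a bounded and uniformly H\"older function satisfying this estimate has H\"older exponent at least $\alpha$ at $x$. We conclude that
\begin{equation}\label{dimupEK}
\dim\{x:h_F(x)<\alpha\}\le\alpha-\kappa.
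\end{equation}

\emph{Irregularity.} Let $0<s\le1$, and suppose that $F\in C^{\kappa+s}(x)$. Since $F$ is bounded, the estimate defining this class holds on all of $\R$. All moments of $\psi^+$ vanish, so
\[
|\psi_j^+*F(u)|\ll(2^{-j}+|u-x|)^{\kappa+s}.
\]
By \eqref{inverse}, for $1\le j\le J$,
\[
|\psi_j*\mu_y(u)|\ll J^C+2^{j(1-s)}(1+2^j|u-x|)^{\kappa+s}.
\]
Choose a Schwartz function $\omega\ge0$, with $\omega\ge1$ on $[-1,1]$ and $\widehat\omega$ supported in $[-1,1]$. Then $\omega_J=\omega_J*\theta_J$, and
\[
2^J\mu_y([x-2^{-J},x+2^{-J}])\le\omega_J*\Big(\theta+\sum_{j=1}^J\psi_j\Big)*\mu_y(x)\ll J^C2^{J(1-s)}.
\]
Comparing with \eqref{atom}, we find that
\begin{equation}\label{far}
n\le y\ \text{ and }\ |x-f(n)|\le2^{-J}\quad\Longrightarrow\quad n\gg2^{Js}J^{-C}.
\end{equation}
If $x\in f(\N)$, this fails for large $J$, whatever $s$ is. Hence $h_F=\kappa$ on $f(\N)$. This set is dense in $(0,\infty)$, because $f(p)\to0$ and $\sum_p f(p)=\infty$. With \eqref{dimupEK}, the case $H=\kappa$ is proved.

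Next suppose that
\begin{equation}\label{well}
|x-f(n)|\le n^{-1/s}e^{-\sqrt{\log n}}\qquad\text{for infinitely many }n.
\end{equation}
Taking $J$ maximal with $2^J\le n^{1/s}e^{\sqrt{\log n}}$ again contradicts \eqref{far}. Thus \eqref{well} implies $h_F(x)\le\kappa+s$.

\emph{Dimension.} Let $H=\kappa+s$ with $0<s\le1$. Fix $m$ with $f(m)\in U$, take $P_1>m$ large, and define $P_j$ and $\ell_j$ by
\[
\ell_j=(\log P_j)^{-c},\qquad\ell_{j+1}=P_j^{-(1+3/j)/s}.
\]
Note that $\log P_{j+1}\ge P_j^\kappa$. Choose independent primes $p_j\in(P_j,P_j^{1+1/j}]$, with probabilities proportional to $1/p$. By Mertens' theorem, the normalizing sum is $\asymp1/j$. Let $\lambda$ be the law of $x=f(m)+\sum_jf(p_j)$, which is carried by $U$. For large $j$, the integer $n_j=mp_1\cdots p_j$ is at most $P_j^{1+2/j}$, and
\[
|x-f(n_j)|\le2\ell_{j+1}\le2n_j^{-1/s}P_j^{-1/j}.
\]
Hence $x$ satisfies \eqref{well}, and $h_F(x)\le H$.

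Distinct values of $Y_j=f(p_j)$ differ by $\gg P_j^{-1-1/j}(\log P_j)^{-c-1}$. For $P_1$ large, Lemma~\ref{lemcantor} therefore applies, and $w_j\ll j/P_{j-1}=\ell_j^{s-o(1)}$. Let $I$ have length $r\in[\ell_{j+1},\ell_j]$. If $f(p_j)$ lies in an interval of length $3r$, then $\log p_j$ lies in an interval of length $O(r(\log P_j)^{c+1})$. When $r\ge P_j^{-1/2}$, the Brun--Titchmarsh inequality bounds the probability of this event by $O(jr/\ell_j)$, so that
\[
\lambda(I)\ll j\,\ell_j^{s-o(1)}\,r/\ell_j\le r^{s-o(1)}.
\]
When $r<P_j^{-1/2}$, we sum over all integers instead of primes, and get
\[
\lambda(I)\ll jr(\log P_j)^{c+1}+j/P_j\le r^{1-o(1)}+\ell_{j+1}^{s-o(1)}\le r^{s-o(1)}.
\]
So $\lambda$ vanishes on sets of dimension less than $s$. By \eqref{dimupEK}, $h_F\ge H$ holds $\lambda$-almost everywhere. The set $\{x\in U:h_F(x)=H\}$ thus has full $\lambda$-measure, and its dimension is at least $s$. The reverse inequality follows from \eqref{dimupEK}.
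\end{proof}

\section{Concluding remarks}\label{secconc}

Theorem~\ref{thmspec} gives the whole spectrum of $\mu$, but Theorem~\ref{thmpoint} identifies the level sets of $h$ only below $1/2$. We do not know whether $h(x)=\min(1,1/\tau(x))$ at every $x>0$. The threshold comes from the factor $N^2$ in Lemma~\ref{lemcount}. To pass it by this method, one would have to show that the values of $\varphi(n)/n$ or $\sigma(n)/n$ cluster less than arbitrary fractions with the same denominators can.

We have not answered Erd\H os's question on finite positive derivatives. By Corollary~\ref{corholder}, if no such derivative exists then $h_F=h$ on $(0,\infty)$. It would already be of interest to prove this weaker statement. Similarly, for the function \eqref{defEK} we have not determined whether H\"older exponents greater than $1+1/c$ occur in $(0,\infty)$.

\end{document}
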